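\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spc}{\mathcal{S}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\catO}{\mathbb{O}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CMon}{\mathtt{CMon}}
\newcommand{\Pre}{\mathtt{Pre}}
\newcommand{\An}{\mathtt{An}}
\newcommand{\FSp}{\mathtt{FSp}}
\newcommand{\Span}{\mathtt{Span}}
\newcommand{\PSh}{\mathtt{PSh}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\con}{^{\mathrm{c}}}
\newcommand{\id}{\mathrm{id}}
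\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fac}{Fac}

\title{Operadic categories, trees and substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M60 (Primary), 18N70, 18N50 (Secondary)}

\begin{document}

\begin{abstract}
  We give two characterisations of operadic $\infty$-categories with the
  blow-up axiom, neither of which mentions fibres, cardinalities or chosen
  terminal objects. They are precisely the monoidal structures on slices of
  the $\infty$-category of spaces that are cocontinuous in one variable and
  analytic in the other. They are also precisely the dendroidal decomposition
  spaces (dendroidal $2$-Segal spaces). The Segal case of the second result is
  the equivalence between Barwick's model for $\infty$-operads and the
  dendroidal one. We deduce that operads over such an operadic
  $\infty$-category are the algebras for an $\infty$-operad whose operations
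  are decorated trees. Every factorisable operadic category with invertible
  quasibijections and weak blow-up provides an example. Its pita nerve, on the
  other hand, turns out to be a decomposition space only when all morphisms
  are order-preserving.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One symmetric sequence is substituted into another by the formula
\begin{equation}\label{eq:subst}
  (P\circ Q)(T)\;=\;\sum_{f:T\to S} P(S)\times\prod_{i\in |S|}Q\big(f^{-1}(i)\big),
\end{equation}
where the sum runs over the groupoid of maps of finite sets with domain $T$.
This is a monoidal structure, and its monoids are operads~\cite{Kelly}. When
the formula is iterated, the terms are indexed by trees with levels. Operads
can also be described by trees without levels. To pass from the second
description to the first, one pads a tree with identity operations:
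\[
\begin{tikzpicture}[scale=0.6]
  \draw (0,0)--(0,1)--(-1,2.5)--(-1.6,3.5);
  \draw (-1,2.5)--(-0.4,3.5);
  \draw (0,1)--(0.8,2.2);
  \fill (0,1) circle (3.5pt);
  \fill (-1,2.5) circle (3.5pt);
  \node at (3.3,1.7) {$\leadsto$};
  \begin{scope}[shift={(7.5,0)}]
    \foreach \y in {0.3,1.75,3.2} \draw[dotted] (-2,\y)--(1.8,\y);
    \draw (0,0)--(0,1)--(-1,2.5)--(-1.6,3.5);
    \draw (-1,2.5)--(-0.4,3.5);
    \draw (0,1)--(1,2.5)--(1,3.5);
    \fill (0,1) circle (3.5pt);
    \fill (-1,2.5) circle (3.5pt);
    \draw[fill=white] (1,2.5) circle (3.5pt);
  \end{scope}
\end{tikzpicture}
\]

The operadic categories of Batanin and Markl~\cite{BM1} carry the structure
needed to write down \eqref{eq:subst}: objects have cardinalities, morphisms
have fibres, and certain terminal objects are singled out to index the units.
Many operad-like structures fit into this framework, among them cyclic and
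modular operads. Its more refined parts, Koszul duality in
particular~\cite{BM2,BM3}, depend on a \emph{blow-up axiom}, which says that a
morphism can be factorised by factorising its fibres.

The axioms involve equalities between objects, and several authors have asked
what they are really describing. Lack~\cite{Lack} showed that
\eqref{eq:subst} defines a skew monoidal structure on collections of sets.
Garner, Kock, and Weber~\cite{GKW} related the axioms to decalage, and found
that in the \emph{unary} case, where every morphism has a single fibre, an
operadic category with blow-up is a $2$-Segal set (see also
Hackney~\cite{Hackney}). This links the theory to that of $2$-Segal
spaces~\cite{DK}, also called decomposition spaces~\cite{GKT}. Batanin, Kock,
and Weber then encoded an arbitrary operadic category as a pseudo-simplicial
groupoid~\cite{BKW2}, whose coherence rests on their theory of pita
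factorisation~\cite{BKW1}. As an outlook they proposed a definition of
\emph{operadic $\infty$-category}.

In this paper we determine what operadic $\infty$-categories with blow-up
are. Let $I$ be a space. A \emph{substitution product} on the
$\infty$-category $\Spc_{/I}$ of $I$-indexed collections of spaces is a
monoidal structure $\circ$ such that $-\circ Q$ preserves colimits, and
$P\circ -$ preserves sifted colimits and weakly contractible limits. No
formula is prescribed, and the points of $I$ are not assumed to have arities.

\smallskip

\noindent{\bf Theorem A.} (Theorem~\ref{thm:subst}.) {\em Substitution
products on $\Spc_{/I}$ are equivalent to operadic $\infty$-categories with
blow-up whose space of objects is $I$. In particular every substitution
product is given by \eqref{eq:subst}, for an essentially unique operadic
$\infty$-category with blow-up.}

\smallskip

Thus the morphisms, cardinalities, fibres and chosen terminal objects, along
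with all their axioms, are forced by two exactness conditions on a tensor
product. The proof also classifies the monoidal structures that are merely
analytic.

An operadic category speaks only about chains of morphisms, and hence only
about trees with levels. Our second theorem removes the levels. A
\emph{dendroidal decomposition space} is a presheaf of spaces on the category
$\Omega$ of trees that takes substitution of trees into vertices to pullbacks.

\smallskip

\noindent{\bf Theorem B.} (Theorem~\ref{thm:dend}.) {\em The
$\infty$-category of operadic $\infty$-categories with blow-up is equivalent
to the $\infty$-category of dendroidal decomposition spaces.}

\smallskip

So these operadic $\infty$-categories stand to $\infty$-operads as
decomposition spaces stand to $\infty$-categories. Together the two theorems
describe the associated operads.

\smallskip

\noindent{\bf Theorem C.} (Theorems~\ref{thm:operads} and~\ref{thm:free}.)
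{\em Let $X$ be an operadic $\infty$-category with blow-up, and $Y$ the
corresponding dendroidal space. The operads over $X$ are the monoids for its
substitution product. They are also the algebras for an $\infty$-operad whose
colours are the objects of $X$ and whose space of operations is
$\sum_T Y(T)$, the sum being over the groupoid of trees.}

\smallskip

Three known results are special cases, and they indicate what we owe to
earlier work.

(1) {\em Models for $\infty$-operads}: for Segal objects, Theorem B is the
theorem of Chu, Haugseng, and Heuts~\cite{CHH} comparing dendroidal Segal
spaces~\cite{CM} with Barwick's Segal presheaves on level trees~\cite{Bar2}
(see also \cite{HHM}). We use their functor from level trees to trees and,
like them, right Kan extension along it. Without the Segal condition a tree
cannot be cut into corollas, so a different argument is needed. It is given in
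Lemma~\ref{lem:root} and Proposition~\ref{prop:criterion}, and does not use
their theorem.

(2) {\em Algebras in spans}: for products that are cocontinuous in both
variables, Theorem A amounts to Stern's theorem~\cite{Stern} that algebras in
spans are $2$-Segal spaces. Here we do use the earlier result, in the form
given by G\"odicke~\cite{God}. We apply it to commutative monoids, and combine
it with the theory of analytic functors of Gepner, Haugseng, and
Kock~\cite{GHK}. The technique of working with free maps between free
commutative monoids comes from Barkan and Steinebrunner~\cite{BS}, who use it
to describe $\infty$-operads and $\infty$-properads (see also \cite{HK}).

(3) {\em Hereditary species}: Carlier~\cite{Carlier} attached a monoidal
decomposition space and an operadic category to each hereditary species. These
are usually not Segal. On the dendroidal side they are presheaves that invert
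all active maps, and the decomposition-space axiom holds for a trivial reason
(Example~\ref{ex:gamma}).

\smallskip

In the last section we return to strict operadic categories. We show that
Theorems A--C apply to every factorisable operadic category with invertible
quasibijections and weak blow-up, such as that of graphs. The relevant
simplicial object is not the pita nerve of \cite{BKW1}. Theorem B of that
paper asserts that the pita nerve of a strictly factorisable operadic category
with invertible quasibijections is a decomposition space, but we find that
this holds only if every morphism is order-preserving
(Proposition~\ref{prop:pita}). The counterexample does not concern the
coherence theorem of \cite{BKW1}.

Operadic categories with non-invertible quasibijections, such as
$n$-ordinals, are covered by Proposition~\ref{prop:presheaf} and
Lemma~\ref{lem:nerve} but not by the three theorems. For them one would want a
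skew monoidal version of Theorem A, which we do not prove.

\section{Free commutative monoids}

We write $\Spc$ for the $\infty$-category of spaces and $\CMon$ for that of
commutative monoids in $\Spc$. Limits, colimits and fibres are meant in the
$\infty$-categorical sense, and $\sum$ denotes a colimit indexed by a space.

The free commutative monoid on a space $I$ is
$\SSS I=\coprod_{n\geq0}(I^n)_{h\Sigma_n}$. A point of $\SSS I$ is a finite
family of points of $I$, called its \emph{components}. It is \emph{connected}
if it has exactly one component. The connected points are the indecomposable
ones, so being free is a property of a monoid $N$, and then $N=\SSS N\con$,
where $N\con\subset N$ is the subspace of connected points.

A homomorphism $\SSS I\to\SSS J$ is a map $I\to\SSS J$, that is, a diagram
\[
  I\longleftarrow E\longrightarrow J
\]
in which the fibres of $E\to I$ are finite sets. Such diagrams compose by
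pullback. The homomorphism is \emph{free} if $E\to I$ is an equivalence, which
means that it preserves connected points. It is \emph{generic} if $E\to J$ is
an equivalence. The functor $\SSS$ identifies $\Spc$ with the subcategory of
$\CMon$ of free monoids and free maps. The following facts belong to the
theory of \cite{BS}; we include the short proofs.

\begin{lemma}\label{lem:free}
  For homomorphisms between free commutative monoids, the following hold.
  \begin{enumerate}
    \item If $g$ and $gf$ are free, then $f$ is free.
    \item The pullback of a free map $\SSS P\to\SSS I$ along any homomorphism
    $\SSS M\to\SSS I$ is the free map
    $\SSS(M\times_{\SSS I}\SSS P)\to\SSS M$.
    \item The generic maps and the free maps form an orthogonal factorisation
    system.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Free maps preserve the number of components, whence (1). The fibre of
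  $\SSS P\to\SSS I$ over a family $(i_k)$ is $\prod_k P_{i_k}$. So the fibre
  over a sum is the product of the fibres, whence (2). For (3), the
  factorisation is $\SSS I\to\SSS E\to\SSS J$. By the description of the
  fibres, the lifts along $\SSS P\to\SSS I$ of the homomorphism given by
  $M\leftarrow E\to I$ are the lifts of $E\to I$ along $P\to I$.
  Precomposition with a generic map does not change $E\to I$, so it does not
  change the space of lifts. This is orthogonality.
\end{proof}

\section{Operadic $\infty$-categories}

\begin{definition}\label{def:opcat}
  A \emph{preoperadic space} is a functor $X:\Delta\op\to\CMon$ such that
  every $X_n$ is free, and $\phi^*:X_n\to X_m$ is free whenever
  $\phi:[m]\to[n]$ satisfies $\phi(0)=0$. With the levelwise free maps as
  morphisms, they form an $\infty$-category $\Pre$.

  An \emph{operadic $\infty$-category} is a preoperadic space whose decalage
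  $[n]\mapsto X_{[0]\star[n]}$ is a Segal space. It has \emph{blow-up} if
  moreover the map
  \[
    X_3\longrightarrow X_{\{0,1,3\}}\times_{X_{\{1,3\}}}X_{\{1,2,3\}}
  \]
  is an equivalence. Both notions define full subcategories of $\Pre$.
\end{definition}

This is the notion of operadic $\infty$-category proposed in \cite{BKW2}. We
have spelled out the compatibility with the monoid structures that is present
in the strict theorem of that paper, and reversed the simplicial orientation.

The decalage is $\SSS$ of a Segal space, the underlying category. Its space of
objects is $X_1\con$, and $X_0\con$ is the space of chosen local terminal
objects. A connected $n$-simplex should be pictured as a chain
$T_0\leftarrow T_1\leftarrow\dots\leftarrow T_n$ with $T_0$ chosen terminal.
A morphism $f\in X_2\con$ has codomain $d_2f$ and domain $d_1f$, and $d_0f$ is
the family of its fibres. The cardinality $|S|$ of an object is the set of
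components of $d_0S$. Blow-up says that a factorisation of a morphism is the
same as a morphism out of each of its fibres.

Recall that $\phi:[m]\to[n]$ is \emph{active} if it preserves both endpoints.
A simplicial space is a \emph{decomposition space}~\cite{GKT} if for each
active $\phi$ the square
\begin{equation}\label{eq:decomp}
\begin{tikzcd}
  X_n\ar[r]\ar[d] & \prod_{i=1}^m X_{\{\phi(i-1),\dots,\phi(i)\}}\ar[d]\\
  X_m\ar[r] & \prod_{i=1}^m X_1
\end{tikzcd}
\end{equation}
is a pullback. By \cite{GKT} and \cite{FGKPW}, this is equivalent to the
$2$-Segal condition of \cite{DK}: for every triangulation $\mathcal T$ of the
polygon with vertices $0,\dots,n$, the map from $X_n$ to the corresponding
fibre product $X_{\mathcal T}$ of copies of $X_2$ is an equivalence.

\begin{lemma}\label{lem:blowup}
  A preoperadic space is an operadic $\infty$-category with blow-up if and
  only if it is a decomposition space.
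\end{lemma}

\begin{proof}
  The Segal condition on the decalage is the $2$-Segal condition for the
  triangulations in which all diagonals start at $0$. Blow-up is the condition
  for the other triangulation of the square. Assume both. Suppose that
  $\mathcal T$ and $\mathcal T'$ differ by a flip, and let $\mathcal P$ be the
  subdivision obtained by erasing the flipped diagonal. The maps from
  $X_{\mathcal P}$ to $X_{\mathcal T}$ and $X_{\mathcal T'}$ are base changes
  of the two maps for the square, so they are equivalences. Hence the
  condition holds for $\mathcal T$ if and only if it holds for $\mathcal T'$.
  Any two triangulations are connected by flips.
\end{proof}

\section{Level trees}

A \emph{level tree} of height $n$ is a chain of finite sets
\[
  A=(A_0\leftarrow A_1\leftarrow\dots\leftarrow A_n)
\]
with $A_0$ a singleton. For $\phi:[m]\to[n]$ and $a\in A_{\phi(0)}$, let
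$A^{\phi,a}$ be the level tree whose $i$th set consists of the elements of
$A_{\phi(i)}$ lying over $a$. A morphism $B\to A$ is a pair $(\phi,a)$
together with an isomorphism $B\cong A^{\phi,a}$. This defines a category
$\Lambda$, which up to orientation is the category $\Delta^1_{\Fin}$ of
\cite{CHH}. We write $\Lambda_n$ for the groupoid of level trees of height
$n$.

\begin{proposition}\label{prop:presheaf}
  There is an equivalence $\Pre\simeq\PSh(\Lambda)$. Denoting corresponding
  objects by the same letter, we have
  \[
    X_n\con\simeq\sum_{A\in\Lambda_n}X(A),
  \]
  and for $x\in X(A)$ the components of $\phi^*x$ are the restrictions of $x$
  to the $A^{\phi,a}$, for $a\in A_{\phi(0)}$.
\end{proposition}

\begin{proof}
  An $n$-simplex of a preoperadic space $X$ is a map $\SSS\Delta^n\to X$ of
  simplicial commutative monoids. By Lemma~\ref{lem:free}~(3) it factors
  uniquely as a levelwise generic map $\SSS\Delta^n\to G$ followed by a
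  levelwise free map $G\to X$. By Lemma~\ref{lem:free}~(1), $G$ is
  preoperadic.

  We classify the first factors. In degree $m$, a generic map out of
  $\SSS\Delta^n$ is given by finite sets $E_\phi$, one for each
  $\phi:[m]\to[n]$: we have $G_m=\SSS(\coprod_\phi E_\phi)$, and $\phi$ is
  sent to the sum of the elements of $E_\phi$. For $\psi:[l]\to[m]$, an
  operator $\psi^*:G_m\to G_l$ together with its compatibility with
  $\SSS\Delta^n$ is a way of distributing the elements of each $E_{\phi\psi}$
  among those of $E_\phi$, that is, a family of functions
  $E_{\phi\psi}\to E_\phi$. These data form a set, so the only further
  coherence is functoriality. Hence the space of levelwise generic maps out of
  $\SSS\Delta^n$ is the groupoid of functors $E$ from $\Delta_{/[n]}$ to
  finite sets.

  The object $G$ is preoperadic precisely when $E_{\phi\psi}\to E_\phi$ is
  bijective for all $\psi$ with $\psi(0)=0$. Every $\phi$ factors uniquely as
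  such a $\psi$ followed by the inclusion of $\{\phi(0),\dots,n\}$. So these
  functors are exactly those of the form $E_\phi=A_{\phi(0)}$, for the chain
  $A_i=E_{\{i,\dots,n\}}$. The simplex is connected if and only if
  $E_{\id}=A_0$ is a singleton. Writing $G[A]$ for the object defined by a
  level tree $A$, we have obtained an equivalence
  \begin{equation}\label{eq:shape}
    X_n\con\simeq\sum_{A\in\Lambda_n}\Map_{\Pre}(G[A],X),
  \end{equation}
  natural in $X\in\Pre$. We call $A$ the \emph{shape} of the simplex.

  The connected $m$-simplices of $G[A]$ form the set of pairs $(\phi,a)$, and
  the shape of $(\phi,a)$ is $A^{\phi,a}$. Therefore \eqref{eq:shape}
  identifies $\Map(G[B],G[A])$ with $\Lambda(B,A)$, and the objects $G[A]$
  span a full subcategory equivalent to $\Lambda$.

  Finally, $\Pre$ has colimits, and the functors $X\mapsto X_n\con$ preserve
  them. Indeed, $\SSS$ preserves colimits, and a homomorphism out of a colimit
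  of free maps is free if and only if its restriction to every term is free.
  By \eqref{eq:shape}, the functors $\Map(G[A],-)$ preserve colimits and are
  jointly conservative. So $X\mapsto\Map(G[-],X)$ is an
  equivalence~\cite[Corollary~5.1.6.11]{HTT}. The formula for $\phi^*x$ holds
  in $G[A]$ by construction, and hence in general.
\end{proof}

In particular $\Pre$ has a terminal object, whose $n$-simplices are all chains
of finite sets. The unique map to it is the cardinality functor.

The \emph{vertices} of a level tree $B$ of height $m$ are indexed by the
elements of $B_0,\dots,B_{m-1}$. Each vertex $v$ spans a level tree $C_v$ of
height one. A morphism $B\to A$ is \emph{active} if its map $\phi$ is active.
In that case a vertex $v\in B_{i-1}$ determines the level tree $A_v$ of
elements over $v$ in the levels $\phi(i-1),\dots,\phi(i)$ of $A$.

\begin{lemma}\label{lem:level}
  A preoperadic space $X$ is a decomposition space if and only if, for every
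  active map $B\to A$ in $\Lambda$,
  \begin{equation}\label{eq:level}
    X(A)\longrightarrow X(B)\times_{\prod_v X(C_v)}\prod_v X(A_v)
  \end{equation}
  is an equivalence. The products are over the vertices of $B$.
\end{lemma}

\begin{proof}
  The vertical maps in \eqref{eq:decomp} are free. By
  Lemma~\ref{lem:free}~(2), it is enough to compare their fibres over a
  connected $x\in X_m$, say of shape $B$. The left-hand fibre is the sum, over
  the active maps $B\to A$ covering $\phi$, of the fibres of $X(A)\to X(B)$.
  The right-hand fibre is the sum, over the families of active maps
  $C_v\to A_v$ with the prescribed heights, of the products of the fibres of
  $X(A_v)\to X(C_v)$. The two indexing groupoids are equivalent, since $A$ is
  obtained by substituting the $A_v$ into $B$. On summands the comparison map
  is the fibre of \eqref{eq:level} over $x$.
\end{proof}

\section{Dendroidal decomposition spaces}

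Let $\Omega$ be the category of trees of Moerdijk and Weiss~\cite{MW}; we use
the description in \cite{Kock}. Trees are finite and rooted, with open-ended
leaves, and nullary vertices are allowed. The tree with one edge and no
vertices is $\eta$, and single edges count as subtrees. A morphism $f:S\to T$
sends edges to edges, and sends the corolla $C_v$ around a vertex to a subtree
$f(C_v)$, preserving the root and inducing a bijection on leaves. It then
sends every subtree to a subtree in the same way.

The morphism is \emph{active} if $f(S)=T$, and \emph{inert} if every $f(C_v)$
is a corolla. Active and inert maps form a factorisation system. An active map
out of $S$ is the same as a family of active maps out of the $C_v$. A
\emph{degeneracy} is an active map for which every $f(C_v)$ is a corolla or an
edge. Every degeneracy has a section.

\begin{definition}
  Let $Y$ be a presheaf of spaces on $\Omega$. An active map $f:S\to T$ is
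  \emph{$Y$-exact} if
  \[
    Y(T)\longrightarrow
    Y_f:=Y(S)\times_{\prod_v Y(C_v)}\prod_v Y\big(f(C_v)\big)
  \]
  is an equivalence, the products being over the vertices of $S$. We call $Y$
  a \emph{dendroidal decomposition space} if all active maps are $Y$-exact.
\end{definition}

Substituting into one vertex at a time, one sees that this is equivalent to
sending active-inert pushouts to pullbacks. In that form the condition appears
in Burkin~\cite[\S3.3]{Burkin}, for presheaves of sets on twisted arrow
categories of operads. An active map out of an edge or a corolla is $Y$-exact
for every $Y$.

\begin{lemma}\label{lem:cancel}
  Let $R\xrightarrow{g}S\xrightarrow{f}T$ be active maps. Assume that $g$ is
  $Y$-exact, and that so is the restriction $f_u:g(C_u)\to fg(C_u)$ for each
  vertex $u$ of $R$. Then $f$ is $Y$-exact if and only if $fg$ is.
\end{lemma}

\begin{proof}
  Each vertex of $S$ lies in exactly one of the subtrees $g(C_u)$. So there is
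  a commutative square
  \[
  \begin{tikzcd}
    Y(T)\ar[r]\ar[d] & Y_{fg}\ar[d]\\
    Y_f\ar[r] & Y(R)\times_{\prod_u Y(C_u)}\prod_u Y_{f_u}
  \end{tikzcd}
  \]
  whose bottom map is a base change of $Y(S)\to Y_g$, and whose right-hand map
  is induced by the maps $Y(fg(C_u))\to Y_{f_u}$. Both are equivalences.
\end{proof}

Forgetting the levels defines a functor $\tau:\Lambda\to\Omega$. The edges of
$\tau A$ are the elements of all the $A_i$, and its leaves are those of the
last set. We identify level trees of height zero and one with $\eta$ and the
corollas. By Lemma~\ref{lem:level}, the restriction $\tau^*Y$ is a
decomposition space if and only if $\tau$ takes all active maps to $Y$-exact
maps.

A \emph{flag} in a tree $T$ is a weakly increasing sequence of subtrees
\[
  E_0\subseteq E_1\subseteq\dots\subseteq E_m
\]
with a common root, such that $E_0$ is a single edge. The sets of leaves of
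the $E_i$ form a level tree $B$, which comes with a map $\tau B\to T$. Every
map $\tau B\to T$ arises from a unique flag and a unique isomorphism of $B$
with the level tree of that flag. The map is active if $E_m=T$. It is a
degeneracy if in addition consecutive terms differ by at most one vertex.

Let $T\neq\eta$ have root edge $e$, and let $C$ be the corolla at the root.
The \emph{branches} $T_1,\dots,T_k$ are the maximal subtrees rooted at the
leaves of $C$; some of them may be single edges. The flag $(e,C,T)$ defines a
level tree $A^T$ of height two and an active map
\[
  \rho_T:\tau A^T\longrightarrow T .
\]
It sends the root corolla to $C$, and the remaining corollas $C_1,\dots,C_k$
to the branches.

\begin{proposition}\label{prop:criterion}
  If $\tau^*Y$ is a decomposition space and $\rho_T$ is $Y$-exact for every
  $T\neq\eta$, then $Y$ is a dendroidal decomposition space.
\end{proposition}

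\begin{proof}
  We first show that each degeneracy $\sigma:S\to T$ is exact, by induction on
  the number of vertices of $S$. We may assume $S\neq\eta$. The restriction of
  $\sigma$ to the root corolla is exact, and its restrictions to the branches
  are exact by induction. By Lemma~\ref{lem:cancel} it is enough to show that
  $\sigma\rho_S$ is exact. If $\sigma$ sends the root corolla to a corolla,
  then $\sigma\rho_S$ is isomorphic to $\rho_T$. Otherwise the root vertex of
  $S$ is unary, $A^S=(1\leftarrow1\leftarrow L)$, and $\sigma\rho_S$ factors
  as
  \[
    \tau A^S\longrightarrow\tau(1\leftarrow L)\longrightarrow T .
  \]
  The first map is $\tau$ of an active map, so it is exact. The second map and
  its restrictions have a corolla or an edge as domain. So the composite is
  exact by Lemma~\ref{lem:cancel}.

  Now let $f:S\to T$ be any active map with $S\neq\eta$. Choose a flag
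  $E_0\subset\dots\subset E_m=S$ that adds one vertex at a time. It defines a
  degeneracy $\sigma':\tau B\to S$. Insert further terms into the flag
  $f(E_0)\subseteq\dots\subseteq f(E_m)=T$ until consecutive terms differ by
  at most one vertex. This gives a degeneracy $\sigma:\tau A\to T$, an active
  map $a:B\to A$, and a commutative square
  \[
  \begin{tikzcd}
    \tau B\ar[r,"\tau a"]\ar[d,"\sigma'"'] & \tau A\ar[d,"\sigma"]\\
    S\ar[r,"f"'] & T .
  \end{tikzcd}
  \]
  The map $\tau a$ is exact, and $\sigma$ and its restrictions are
  degeneracies. By Lemma~\ref{lem:cancel} the diagonal is exact. Furthermore
  $\sigma'$ is exact, and so are the restrictions of $f$ to the subtrees
  $\sigma'(C_u)$, which are corollas or edges. The same lemma now shows that
  $f$ is exact.
\end{proof}

\section{The dendroidal nerve}

In this section $X$ is an operadic $\infty$-category with blow-up, regarded as
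a presheaf on $\Lambda$. Its \emph{dendroidal nerve} is the right Kan
extension $Y=\tau_*X$. Thus
\[
  Y(T)=\Map(FT,X),\qquad FT:=\Omega(\tau-,T),
\]
and $FT$ is the presheaf of flags in $T$. We write $yA$ for the presheaf
represented by $A$. Listing the flags in an edge and in a corolla shows that
$F\tau A=yA$ when $A$ has height at most one.

\begin{lemma}\label{lem:root}
  Let $T\neq\eta$ be a tree with branches $T_1,\dots,T_k$, rooted at
  $e_1,\dots,e_k$. The square
  \[
  \begin{tikzcd}
    Y(T)\ar[r]\ar[d] & \prod_i Y(T_i)\ar[d]\\
    X(A^T)\ar[r] & \prod_i X(C_i),
  \end{tikzcd}
  \]
  whose vertical maps evaluate at the flags $(e,C,T)$ and $(e_i,T_i)$, is a
  pullback.
\end{lemma}

\begin{proof}
  If $T=C$, then $Y(T)=X(C)$ and $Y(T_i)=X(\eta)$, and the assertion is
  \eqref{eq:level} for the active map $A^T\to C$. Assume from now on that
  $T\neq C$.

  Let $D\subset FT$ be the subpresheaf of flags whose root is not $e$. Each
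  such flag lies in a unique branch, so $D=\coprod_i FT_i$. Let $\mathcal K$
  be the poset, under inclusion, of the possibly empty chains $c$ of subtrees
  lying strictly between $C$ and $T$. For $c\in\mathcal K$, let
  $F_c\subset FT$ be the subpresheaf consisting of $D$ and of the flags with
  root $e$ all of whose terms belong to $\{e,C,T\}\cup c$.

  Every subtree with root $e$, other than $e$ itself, contains $C$. So for
  each flag, the set of those $c$ for which it lies in $F_c$ has a least
  element. Colimits of presheaves are computed pointwise, and therefore
  \begin{equation}\label{eq:cover}
    FT\simeq\operatorname*{colim}_{c\in\mathcal K}F_c
  \end{equation}
  as presheaves of spaces.

  Let $A^c$ be the level tree of the strictly increasing flag $(e,C,c,T)$.
  Let $A^{c,i}$ be its part above $e_i$, a level tree whose height is one
  less. Consider the map $yA^c\to F_c$. The elements $(\phi,a)$ with
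  $\phi(0)>0$ form the subpresheaf $\coprod_i yA^{c,i}$, and they are sent
  into $D$. Since the flag is strictly increasing, those with $\phi(0)=0$ are
  sent bijectively to the elements of $F_c$ outside $D$. We therefore have a
  pushout of presheaves of sets
  \[
  \begin{tikzcd}
    \coprod_i yA^{c,i}\ar[r]\ar[d,hook] & D\ar[d,hook]\\
    yA^c\ar[r] & F_c .
  \end{tikzcd}
  \]
  It is also a pushout of presheaves of spaces, because the left-hand map is
  injective. Hence
  \[
    \Map(F_c,X)\simeq X(A^c)\times_{\prod_i X(A^{c,i})}\prod_i Y(T_i).
  \]
  For $c=\emptyset$ this is the pullback in the statement. For general $c$,
  condition \eqref{eq:level} for the active map $A^T=A^\emptyset\to A^c$ reads
  \[
    X(A^c)\simeq X(A^T)\times_{\prod_i X(C_i)}\prod_i X(A^{c,i}),
  \]
  so the restriction $\Map(F_c,X)\to\Map(F_\emptyset,X)$ is an equivalence.
  The poset $\mathcal K$ has the least element $\emptyset$ and is thus weakly
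  contractible. By \eqref{eq:cover}, $Y(T)\to\Map(F_\emptyset,X)$ is an
  equivalence.
\end{proof}

\begin{lemma}\label{lem:counit}
  The counit $Y(\tau A)\to X(A)$ is an equivalence for every level tree $A$.
\end{lemma}

\begin{proof}
  We use induction on the height $n$, the cases $n\leq1$ having been noted.
  For $n\geq2$ put $T=\tau A$. Then $A^T=(A_0\leftarrow A_1\leftarrow A_n)$,
  and the branches of $T$ are the trees $\tau B^i$, where $B^i$ is the level
  tree of height $n-1$ above $i\in A_1$. By Lemma~\ref{lem:root}, and by
  \eqref{eq:level} for $A^T\to A$, the counit is the map
  \[
    X(A^T)\times_{\prod_i X(C_i)}\prod_i Y(\tau B^i)\longrightarrow
    X(A^T)\times_{\prod_i X(C_i)}\prod_i X(B^i)
  \]
  induced by the counits at the $B^i$. These are equivalences by induction.
\end{proof}

\begin{theorem}\label{thm:dend}
  The functors $\tau^*$ and $\tau_*$ restrict to inverse equivalences between
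  dendroidal decomposition spaces and operadic $\infty$-categories with
  blow-up.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:blowup} and~\ref{lem:level}, $\tau^*$ maps the first
  class into the second. For $X$ in the second class, Lemma~\ref{lem:counit}
  identifies $\tau^*\tau_*X$ with $X$. Lemma~\ref{lem:root} then says that
  every $\rho_T$ is $\tau_*X$-exact, so $\tau_*X$ is a dendroidal
  decomposition space by Proposition~\ref{prop:criterion}. The adjunction
  therefore restricts, and its counit is invertible.

  Every tree receives a degeneracy from some $\tau A$, and hence is a retract
  of $\tau A$. So $\tau^*$ is conservative. By the triangle identity $\tau^*$
  inverts the unit, which is therefore invertible too.
\end{proof}

\begin{example}
  Segal objects are decomposition spaces on both sides, and they correspond to
  each other. Indeed $\tau^*$ clearly preserves the Segal condition.
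  Conversely, if $X$ is Segal then Lemma~\ref{lem:root} becomes
  $Y(T)\simeq Y(C)\times_{\prod_iY(\eta)}\prod_iY(T_i)$, which by induction is
  the dendroidal Segal condition. This is the comparison of \cite{CHH}.
\end{example}

\begin{example}\label{ex:gamma}
  A morphism $f:S\to T$ induces a partial map from the leaves of $T$ to the
  leaves of $S$, sending $\ell$ to $s$ if $\ell$ lies above $f(s)$
  (cf.~Walde~\cite{Walde}). It is a bijection when $f$ is active. So for any
  functor $H$ from finite sets and partial maps to $\Spc$, the formula
  $Y(T)=H(\text{leaves of }T)$ defines a presheaf that inverts active maps,
  and hence a dendroidal decomposition space. Thus every $\Gamma$-space,
  special or not, defines an operadic $\infty$-category with blow-up.

  If $H$ is only defined on partial surjections, as for a hereditary species,
  we use the same formula on trees without nullary vertices, and put
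  $Y(T)=\emptyset$ for all other trees. Simple graphs with restriction and
  contraction are an example. It is not Segal, since a graph is not determined
  by a quotient together with the subgraphs that were contracted.
\end{example}

\section{Substitution products}

A functor between slices of $\Spc$ is \emph{analytic} if it preserves sifted
colimits and weakly contractible limits~\cite{GHK}. Let $\An$ be the
$\infty$-category of slices of $\Spc$ and analytic functors. It has finite
products, given by $\Spc_{/I}\times\Spc_{/J}\simeq\Spc_{/I\sqcup J}$.

\begin{definition}
  A monoidal structure $\circ$ on $\Spc_{/I}$ is \emph{analytic} if
  $\circ:\Spc_{/I}\times\Spc_{/I}\to\Spc_{/I}$ is analytic. It is a
  \emph{substitution product} if, for all $P$ and $Q$, the functor $-\circ Q$
  preserves colimits and the functor $P\circ-$ is analytic.
\end{definition}

\begin{lemma}\label{lem:joint}
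  The substitution products are precisely the analytic monoidal structures
  that preserve colimits in the first variable.
\end{lemma}

\begin{proof}
  Constant functors are analytic, so an analytic product is analytic in each
  variable. Conversely, for a substitution product we have
  \[
    (P\circ Q)(t)\simeq\sum_{s\in I}P(s)\times(\delta_s\circ Q)(t),
  \]
  naturally in $P$ and $Q$, where $\delta_s$ is the object $s:1\to I$. Finite
  products and sums over a space commute with sifted colimits and with weakly
  contractible limits.
\end{proof}

We shall use the following two results.

\begin{proposition}[{Gepner--Haugseng--Kock~\cite[\S\S3.1--3.2]{GHK}}]
  \label{prop:GHK}
  Sending a span of spaces $\SSS I\leftarrow M\to J$ to the functor
  $P\mapsto(M\times_{\SSS I}\SSS P\to J)$ is an equivalence from the space of
  such spans to the space of analytic functors $\Spc_{/I}\to\Spc_{/J}$.
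\end{proposition}

A simplicial map $M\to X$ is called \emph{IKEO} if
$M_n\to X_n\times_{X_1^n}M_1^n$ is an equivalence for all $n\geq0$, and
\emph{culf} if it is cartesian on active maps.

\begin{proposition}[{Stern~\cite{Stern}, G\"odicke~\cite[Theorem~1.1]{God}}]
  \label{prop:Stern}
  Let $\mathcal C$ be an $\infty$-category with finite limits, and give
  $\Span(\mathcal C)$ the monoidal structure induced by the product of
  $\mathcal C$. The $\infty$-category of associative algebras in
  $\Span(\mathcal C)$ is equivalent to that whose objects are the $2$-Segal
  objects of $\mathcal C$, and whose morphisms are the spans
  $X\leftarrow M\to X'$ with culf left leg and IKEO right leg. Underlying
  objects and morphisms are obtained by evaluating in degree one, and the
  multiplication and unit are
  \[
    X_1\times X_1\xleftarrow{(d_2,d_0)}X_2\xrightarrow{d_1}X_1,
    \qquad 1\longleftarrow X_0\xrightarrow{s_0}X_1 .
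  \]
\end{proposition}

Let $\FSp\subset\Span(\CMon)$ consist of the free monoids and the spans
$\SSS I\leftarrow\SSS M\to\SSS J$ whose right leg is free. It is a subcategory
by Lemma~\ref{lem:free}~(2). It is closed under the monoidal structure,
because $\SSS I\times\SSS J\simeq\SSS(I\sqcup J)$.

\begin{lemma}\label{lem:An}
  There is a symmetric monoidal equivalence $\FSp\simeq(\An,\times)$ sending
  $\SSS I$ to $\Spc_{/I}$.
\end{lemma}

\begin{proof}
  The assignment $N\mapsto\CMon_{/N}$ extends to a functor on $\Span(\CMon)$,
  a span acting by pullback followed by postcomposition. This is Barwick's
  unfurling~\cite[\S11]{Bar1} of the codomain fibration. For $N=\SSS I$, the
  full subcategory of free maps into $N$ is $\Spc_{/I}$, by
  Lemma~\ref{lem:free}~(1). By Lemma~\ref{lem:free}~(2), a span
  $\SSS I\leftarrow\SSS M\to\SSS J$ in $\FSp$ preserves these subcategories,
  and acts on them as $P\mapsto M\times_{\SSS I}\SSS P$. Such a span is the
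  same as a span of spaces $\SSS I\leftarrow M\to J$. So we obtain an
  essentially surjective functor $\FSp\to\An$, which is fully faithful by
  Proposition~\ref{prop:GHK}.

  The monoidal unit $\SSS\emptyset$ is terminal in $\FSp$. The resulting maps
  from $\SSS I\times\SSS J$ to $\SSS I$ and $\SSS J$ are sent to the
  restrictions from $\Spc_{/I\sqcup J}$ to $\Spc_{/I}$ and $\Spc_{/J}$, which
  exhibit a product. Hence the monoidal structure of $\FSp$ is cartesian, and
  the equivalence is symmetric monoidal~\cite[\S2.4.1]{HA}.
\end{proof}

\begin{theorem}\label{thm:subst}
  Let $I$ be a space.
  \begin{enumerate}
    \item The space of analytic monoidal structures on $\Spc_{/I}$ is
    equivalent to the space of $2$-Segal objects $X$ in $\CMon$ that are
    levelwise free with free active operators, equipped with an equivalence
    $X_1\con\simeq I$.
    \item The substitution products correspond to the operadic
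    $\infty$-categories with blow-up. They are given by \eqref{eq:subst}, the
    sum being over the fibre of $d_1:X_2\con\to X_1\con$ at $T$.
    \item This extends to an equivalence of $\infty$-categories, in which the
    levelwise free IKEO maps correspond to the monoidal functors whose
    underlying functor is postcomposition $\Spc_{/I}\to\Spc_{/J}$ with a map
    $I\to J$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A slice with an analytic monoidal structure is an algebra in
  $(\An,\times)$. By Lemma~\ref{lem:An}, it is an algebra in $\Span(\CMon)$
  whose underlying object, multiplication and unit lie in $\FSp$. Let $X$ be
  the $2$-Segal object given by Proposition~\ref{prop:Stern}. The $n$-fold
  multiplication $X_1^n\leftarrow X_n\to X_1$ also lies in $\FSp$, so $X_n$ is
  free and the active operator $\lambda_n:X_n\to X_1$ is free, for all
  $n\geq0$. For active $\phi:[m]\to[n]$ we have $\lambda_m\phi^*=\lambda_n$,
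  so $\phi^*$ is free by Lemma~\ref{lem:free}~(1). Conversely, if all active
  operators are free, then the multiplication and unit lie in $\FSp$. This
  proves (1). The product is
  \begin{equation}\label{eq:general}
    (P\circ Q)(t)=\sum_{x\in X_2\con,\ d_1x=t}\ \
    \prod_{s\in d_2x}P(s)\times\prod_{r\in d_0x}Q(r),
  \end{equation}
  where $s$ and $r$ range over components.

  If $d_2:X_2\to X_1$ is free, then \eqref{eq:general} preserves colimits in
  $P$. Conversely, suppose that it does, and let $\mathbf 1$ be the terminal
  object of $\Spc_{/I}$. Then all fibres of
  $(\mathbf1\sqcup\mathbf1)\circ\mathbf1\to\mathbf1\circ\mathbf1=X_2\con$ have
  two points. By \eqref{eq:general} the fibre over $x$ has $2^k$ points, where
  $k$ is the number of components of $d_2x$. So $d_2$ is free.

  Freeness of $d_2$ in turn makes $X$ preoperadic. Indeed, if
  $\phi:[m]\to[n]$ has $\phi(0)=0$, let $\psi:[2]\to[n]$ be the active map
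  with $\psi(1)=\phi(m)$. Then $\lambda_m\phi^*=d_2\psi^*$ is free, and hence
  so is $\phi^*$. With Lemmas~\ref{lem:blowup} and~\ref{lem:joint} this proves
  the first claim of (2). Since $d_1:X_1\to X_0$ is free and $d_1d_0=d_0d_2$,
  the components of $d_0x$ are indexed by the cardinality of $d_2x$, so
  \eqref{eq:general} becomes \eqref{eq:subst}.

  For (3), the postcomposition functors correspond to the spans in $\FSp$ with
  invertible left leg. A culf map that is invertible in degree one is
  invertible. So by Proposition~\ref{prop:Stern} the monoidal functors in
  question correspond to the IKEO maps that are free in degree one. These are
  free in all degrees, as one sees by composing with $\lambda_n$ and using
  Lemma~\ref{lem:free}~(1).
\end{proof}

\section{Operads}

In \cite{BKW2}, operads over a strict operadic category are identified with
levelwise free IKEO maps into its nerve. We take this as the definition.

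\begin{definition}
  An \emph{operad} over an operadic $\infty$-category $X$ is an IKEO map
  $P\to X$ in $\Pre$. The operads form a full subcategory of $\Pre_{/X}$. The
  \emph{underlying collection} of $P$ is $P_1\con\to X_1\con$.
\end{definition}

By Lemma~\ref{lem:free}~(2) and Proposition~\ref{prop:presheaf}, the condition
says that
\begin{equation}\label{eq:ikeo}
  P(A)\simeq X(A)\times_{\prod_v X(C_v)}\prod_v P(C_v)
\end{equation}
for all level trees $A$. We call a map of presheaves on $\Omega$ IKEO if it
satisfies the same condition for all trees. In both settings the domain of an
IKEO map into a decomposition space is a decomposition space, as one sees by
substituting \eqref{eq:ikeo} into \eqref{eq:level}.

For the rest of this section, $X$ has blow-up, $Y$ is its dendroidal nerve,
and $\EE=\Spc_{/X_1\con}$ carries the substitution product.

\begin{theorem}\label{thm:operads}
  The following $\infty$-categories are equivalent, compatibly with underlying
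  collections:
  \begin{enumerate}
    \item operads over $X$;
    \item IKEO maps of dendroidal spaces with codomain $Y$;
    \item monoids in $\EE$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  To compare (1) and (2) by Theorem~\ref{thm:dend}, we must check that
  $\tau^*$ and $\tau_*$ preserve IKEO maps. This is clear for $\tau^*$. Let
  $P$ be an operad and $Z=\tau_*P$. Then $Z(\eta)\simeq Y(\eta)$. For
  $T\neq\eta$, Lemma~\ref{lem:root} and \eqref{eq:ikeo} for $A^T$ give
  \[
    Z(T)\simeq P(C)\times_{X(C)}X(A^T)\times_{\prod_iX(C_i)}\prod_iZ(T_i).
  \]
  Comparing with Lemma~\ref{lem:root} for $Y$, we see that $Z(T)\to Y(T)$ is a
  base change of the product of $Z(C)\to Y(C)$ and the maps
  $Z(T_i)\to Y(T_i)$. By induction $Z\to Y$ is IKEO.

  By Theorem~\ref{thm:subst}~(3), the operads over $X$ correspond to the
  monoidal functors into $\EE$ whose underlying functor is a projection
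  $\EE_{/Q}\to\EE$. Here the monoidal structure on $\EE_{/Q}$ is automatically
  a substitution product, since the projection creates colimits and weakly
  contractible limits. By the monoidal Grothendieck construction~\cite{Ramzi},
  monoidal functors into $\EE$ that are right fibrations correspond to monoids
  in presheaves on $\EE$ for Day convolution. The projections correspond to
  the representable presheaves. The Yoneda embedding is monoidal and fully
  faithful, so we obtain exactly the monoids in $\EE$.
\end{proof}

A point $y\in Y(T)$ decorates each vertex $v$ with an object $y_v\in X_1\con$.
It also has a \emph{total object} $\partial y\in X_1\con$, its restriction
along the active map from a corolla to $T$.

\begin{theorem}\label{thm:free}
  The operads over $X$ are monadic over $\EE$. The free operad on a collection
  $Q$ has underlying collection
  \[
    \mathsf T Q=\sum_{T}\ \sum_{y\in Y(T)}\ \prod_{v}Q(y_v),
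  \]
  where $T$ ranges over the groupoid of trees, and the map to $X_1\con$ is
  given by $\partial y$. The functor $\mathsf T$ is analytic, and its unit and
  multiplication are cartesian. Thus $\mathsf T$ is an $\infty$-operad in the
  sense of \cite{GHK}, with colours $X_1\con$ and operations $\sum_TY(T)$.
\end{theorem}

\begin{proof}
  Let $j:\Omega_{\mathrm{int}}\to\Omega$ be the inclusion of the inert maps. A
  collection $Q$ defines a presheaf
  \[
    Y_Q(T)=\sum_{y\in Y(T)}\prod_vQ(y_v)
  \]
  on $\Omega_{\mathrm{int}}$, lying over $j^*Y$. Relative to $j^*Y$ it is
  right Kan extended from $\eta$ and the corollas. Hence $Q\mapsto Y_Q$
  identifies $\EE$ with the full subcategory of presheaves over $j^*Y$ that
  satisfy the IKEO condition. By Theorem~\ref{thm:operads}, the forgetful
  functor from operads to collections is then $j^*$.

  The active-inert factorisation gives
  \[
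    (j_!Y_Q)(S)=\sum_{f:S\to T\ \text{active}}Y_Q(T).
  \]
  The indexing groupoid is the product of the corresponding groupoids for the
  corollas $C_v$ of $S$. Since $f$ is $Y$-exact, we also have
  \[
    Y_Q(T)\simeq Y(S)\times_{\prod_vY(C_v)}\prod_vY_Q\big(f(C_v)\big).
  \]
  Summing over $f$ shows that $j_!Y_Q\to Y$ is IKEO. By adjunction it is the
  free operad on $Q$. Each tree receives an essentially unique active map from
  a corolla, which gives the formula for $\mathsf T$. This functor is analytic
  by Proposition~\ref{prop:GHK}.

  In the same way, $\mathsf T\mathsf TQ$ is the sum of the $Y_Q(T)$ over the
  groupoid of all active maps $S\to T$. The multiplication forgets $S$, and
  the unit is the inclusion of the summands where $T$ is a corolla. Both are
  base changes of maps of groupoids that do not depend on $Q$, so they are
  cartesian. Finally, $\circ$ preserves sifted colimits, so the forgetful
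  functor from monoids in $\EE$ preserves them too, and it is
  conservative~\cite[\S\S3.2.2--3.2.3]{HA}. It is therefore
  monadic~\cite[Theorem~4.7.3.5]{HA}.
\end{proof}

The Kan extension argument follows the treatment of free Segal objects by Chu
and Haugseng~\cite{CH}. For strict operadic categories subject to further
axioms, Batanin and Markl~\cite{BM2,BM3} describe operads by partial
compositions, and construct free operads from towers of elementary morphisms.
The points of $Y(T)$ take the place of those towers.

\section{Strict operadic categories}

Let $\catO$ be an operadic category in the sense of \cite{BM1}. It has a
chosen terminal object in each connected component, a cardinality functor
$|{-}|$ to the skeletal category $\Fin$ of finite sets, and fibre functors
$\varphi_{R,i}:\catO_{/R}\to\catO$ for $i\in|R|$. We number the axioms as in
\cite[Definition~3.1]{BKW1}. (A1) Chosen terminals have cardinality one. (A2)
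Fibres of identities are chosen terminals. (A3) Cardinality commutes with the
fibre functors. (A4) Over a chosen terminal, the fibre functor is the domain
functor. (A5) For $g:S\to R$ and $j\in|S|$ over $i\in|R|$, applying first the
fibre functor at $i$ and then the fibre functor of $g^{-1}(i)$ at $j$ gives
$\varphi_{S,j}$.

A \emph{quasibijection} is a morphism whose fibres are chosen terminals. For a
quasibijection $\sigma:R\to R'$, axioms (A4) and (A5) give
\begin{equation}\label{eq:qb}
  \varphi_{R',\sigma(i)}(\sigma\circ-)=\varphi_{R,i}.
\end{equation}
Hence quasibijections are closed under composition, and under inverses when
these exist. By (A5), a morphism over $R$ is a quasibijection if and only if
all its fibre maps are.

\begin{definition}
  For a level tree $A$ of height $n$, let $N\catO(A)$ be the following
  groupoid. An object is a chain $T_0\leftarrow\dots\leftarrow T_n$ in $\catO$
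  with $T_0$ a chosen terminal, together with an isomorphism
  $|T_\bullet|\cong A$. A morphism is a commutative ladder of invertible
  quasibijections that respects the isomorphisms with $A$.
\end{definition}

Letting the quasibijections act on collections is an idea of
Lack~\cite{Lack}. Labelling by unordered sets is in the spirit of
Markl~\cite{Markl}.

\begin{lemma}\label{lem:nerve}
  The groupoids $N\catO(A)$ form a strict presheaf on $\Lambda$, and this
  presheaf is an operadic $\infty$-category.
\end{lemma}

\begin{proof}
  The restriction along $(\phi,a)$ regards the $T_{\phi(i)}$ as objects over
  $T_{\phi(0)}$, and applies the fibre functor at $a$. The resulting chain
  begins with a chosen terminal by (A2), and is labelled by $A^{\phi,a}$ by
  (A3). To a ladder $T_\bullet\to T'_\bullet$ we apply the fibre functor of
  $T'_{\phi(0)}$ at $a$. By \eqref{eq:qb} this produces a ladder between the
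  restricted chains, compatibly with composition of ladders. Identities of
  $\Lambda$ are respected by (A4), and composites by (A5).

  The groupoid of connected $(n+1)$-simplices is equivalent to the groupoid of
  chains of $n$ morphisms in $\catO$ and ladders of invertible
  quasibijections. These groupoids satisfy the Segal condition strictly, and
  the face maps are isofibrations. So the decalage is a Segal space.
\end{proof}

\begin{remark}
  If we keep only the identity ladders, we obtain a presheaf of sets on
  $\Lambda$. Proposition~\ref{prop:presheaf} turns it into a coherent
  simplicial object with the same simplices and operators as the operadic
  nerve of \cite{BKW2}, up to orientation. No shuffle permutations appear,
  because the fibres are never arranged in a list.
\end{remark}

Following \cite{BM2}, $\catO$ is \emph{factorisable} if each morphism is a
quasibijection followed by an order-preserving morphism, that is, one whose
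cardinality is order-preserving. It satisfies \emph{weak blow-up} if, for each
order-preserving $h:T\to R$ and each family of morphisms
$f_i:h^{-1}(i)\to F_i$, there is a unique factorisation $h=gf$ in which $g$ is
order-preserving and $f$ has fibre maps $f_i$.

\begin{theorem}\label{thm:strict}
  If $\catO$ is factorisable, has invertible quasibijections and satisfies
  weak blow-up, then $N\catO$ has blow-up.
\end{theorem}

\begin{proof}
  For $h:T\to R$, let $\Fac(h)$ be the groupoid of factorisations
  $T\xrightarrow fS\xrightarrow gR$ of $h$, with the quasibijections between
  the middle objects as morphisms. For an object $F$, let $\Fac(F)$ be this
  groupoid for the map from $F$ to its chosen terminal. Taking fibres in
  Definition~\ref{def:opcat}, we must show that
  \[
    \Phi:\Fac(h)\longrightarrow\prod_{i\in|R|}\Fac\big(h^{-1}(i)\big)
  \]
  is an equivalence, for one $h$ in each isomorphism class of connected
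  $2$-simplices. Since $\catO$ is factorisable and its quasibijections are
  invertible, we may take $h$ order-preserving. For the same reason we may
  replace $\Fac(h)$ by the full subgroupoid on which $g$ is order-preserving.

  Weak blow-up for $h$ now says that $\Phi$ is bijective on objects. A
  morphism out of $(f,g)$ is a factorisation $g=g'\sigma$ with $g'$
  order-preserving and $\sigma$ a quasibijection. By weak blow-up for $g$,
  these correspond bijectively to the families of quasibijections out of the
  $g^{-1}(i)$, which are the morphisms out of $\Phi(f,g)$. So $\Phi$ is an
  isomorphism of groupoids.
\end{proof}

The hypotheses hold for $\Fin$, for its subcategory $\Fin_{\mathrm{surj}}$ of
surjections, and for the operadic category of graphs; see
\cite[Example~6.7]{BKW1} and \cite{BM2,BM3}.

\begin{remark}
  The operads over $N\catO$ with discrete fibres are the $\catO$-operads in
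  sets of \cite{BM1}. Indeed, by \eqref{eq:ikeo} such an operad consists of
  sets $P(T)$, units, and associative and unital operations
  $\mu_f:P(S)\times\prod_iP(f^{-1}(i))\to P(T)$, together with an action of
  the invertible quasibijections for which $\mu$ is natural. Naturality for
  the ladder from $\sigma:T\to S$ to $\id_S$ forces $\sigma$ to act as
  $\mu_\sigma(-;\text{units})$. Conversely, for this action naturality follows
  from associativity and unitality, applied to the composites $f\sigma$ and
  $\sigma f$.
\end{remark}

We end by comparing with the pita nerve $P(\catO)$, using the terminology and
simplicial orientation of \cite{BKW1}. An object of $P_n$ is a chain
$T_n\to\dots\to T_0$ whose composites ending in $T_0$ are order-preserving.
The morphisms are the ladders of quasibijections that are fibrewise
order-preserving over $T_0$. The top face operator deletes $T_0$ and then
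reorders the chain over $T_1$ by pita factorisation.

\begin{proposition}\label{prop:pita}
  Let $\catO$ be a strictly factorisable operadic category with invertible
  quasibijections. Its pita nerve is a decomposition space if and only if
  every morphism of $\catO$ is order-preserving.
\end{proposition}

\begin{proof}
  If every morphism is order-preserving, then every quasibijection is an
  identity~\cite[Lemma~5.4]{BKW1}, and $P(\catO)$ is the ordinary nerve.

  Conversely, suppose that the strictly commutative square
  \[
  \begin{tikzcd}
    P_3\ar[r,"d_1"]\ar[d,"d_3"'] & P_2\ar[d,"d_2"]\\
    P_2\ar[r,"d_1"'] & P_1
  \end{tikzcd}
  \]
  is a homotopy pullback. Each $P_n$ is a covering of the groupoid
  $P_0$~\cite[Lemma~7.5]{BKW1}, and the horizontal maps are maps over $P_0$.
  So they are coverings, their homotopy fibres are their strict fibres, and
  $d_3$ induces a bijection between these sets.

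  Let $\sigma:T\to S$ be a quasibijection, and $U$ the chosen terminal object
  of its component. The chain
  \[
    S\xrightarrow{\ \sigma^{-1}}T\xrightarrow{\ \sigma\ }S\longrightarrow U
  \]
  lies in $P_3$, since $|U|=1$. Its face $d_1$ is
  $S\xrightarrow{\id}S\to U$. The pita factorisation of $\sigma$ is $\sigma$
  followed by $\id_S$, so its face $d_3$ is
  $S\xrightarrow{\id}S\xrightarrow{\id}S$. Neither face depends on $\sigma$,
  and therefore $\sigma=\id_S$. As $\catO$ is factorisable, all its morphisms
  are then order-preserving.
\end{proof}

The discrepancy with \cite[Theorem~B]{BKW1} arises in the lemma that concludes
the proof given there. That lemma uses quasibijections that are fibrewise
order-preserving over $T_1$, whereas the morphisms of $P_3$ must be so over
$T_0$.

\begin{example}
  For $\Fin_{\mathrm{surj}}$, the failure can be seen in the comultiplication
  computed from the pita nerve in \cite[\S10]{BKW1}. With $A_n$ the class of
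  the surjection $n\to1$, it has $\Delta(A_1)=A_1\otimes A_1$ and
  \[
    \Delta(A_2)=2\,A_1^2\otimes A_2+A_2\otimes A_1 .
  \]
  The coefficient of $A_1^2\otimes A_1^2\otimes A_2$ is then $2$ in
  $(\Delta\otimes\id)\Delta(A_2)$ and $4$ in $(\id\otimes\Delta)\Delta(A_2)$.

  In contrast, the groupoid $N\Fin_{\mathrm{surj}}(A)$ is contractible if all
  the maps in $A$ are surjective, and empty otherwise. So
  $N\Fin_{\mathrm{surj}}$ is the fat nerve of surjections, up to orientation,
  and its incidence bialgebra is the usual Fa\`a di Bruno bialgebra. Its
  dendroidal nerve is a point on each tree without nullary vertices and empty
  on the others. Its substitution product is that of symmetric sequences
  without constant term.
\end{example}

\end{document}
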